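\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand\O{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\rH{\mathsf H}
\newcommand\rh{\mathsf h}
\newcommand\KSp{\widetilde{KSp}}

\begin{document}
\title[Symplectic bundles of corank one]{Symplectic bundles of rank $n-1$ on $\PP^n$ and Waring's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for odd $n$, every topological symplectic bundle of rank $n-1$ on $\PP^n$ whose Chern classes lie far enough inside an explicit open cone carries an indecomposable algebraic structure. In particular, a positive proportion of all topological symplectic bundles of this rank is algebraic. For $n=3$ the condition is empty, and we recover the theorem of Atiyah and Rees for $c_1=0$.

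As applications, we obtain indecomposable but topologically split bundles of rank $n-1$ for every odd $n$, and existence theorems for rank $4$ bundles and stable rank $4$ bundles on $\PP^5$ with prescribed Chern classes. The proof combines iterated symplectic reduction with a lacunary form of the Hilbert--Kamke problem.
\end{abstract}

\tableofcontents

\section{Introduction}

A topological complex vector bundle on $\PP^n$ is called algebraizable if it underlies an algebraic vector bundle. The problem of deciding which bundles are algebraizable goes back to R.~L.~E.~Schwarzenberger, who solved it on $\PP^2$ \cite{Sch}. See \cite{Har,OSS} and the recent survey \cite{ABH} for its history. It is particularly difficult in rank less than $n$, because a general morphism of bundles with cokernel of such a rank is expected to degenerate somewhere. The first such case was settled by M.~F.~Atiyah and E.~Rees \cite{AR}, using a construction of G.~Horrocks \cite{Hor}.

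\begin{theorem}[Atiyah--Rees] \label{AR}
Every topological complex vector bundle of rank $2$ on $\PP^3$ is algebraizable.
\end{theorem}

A rank $2$ bundle with $c_1=0$ is symplectic. We study the analogue of Theorem \ref{AR} for symplectic bundles of rank $2k$ on $\PP^n$, where $n=2k+1$.

Several families of algebraic bundles of rank $n-1$ are known in higher dimension. They include the Tango bundles \cite{Tan}, the null correlation bundles and their weighted versions (studied on $\PP^3$ by L.~Ein \cite{Ein}), and the instanton bundles of C.~Okonek and H.~Spindler \cite{OS}. The Chern classes in each family are polynomials in a few integer parameters. For instance, a weighted null correlation bundle with given Chern classes corresponds to an integer solution of
\begin{equation} \label{dio}
a_0^{2j}+\cdots+a_k^{2j}-c^{2j}=s_j \qquad (j=1,\ldots,k).
\end{equation}
For $k=1$ this is a single ternary quadratic equation. For $k\geq 2$ the sum of the degrees exceeds the number of unknowns, and one expects no solutions for most right hand sides.

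Our main result says, roughly, that a nonsingular \emph{real} solution of \eqref{dio} suffices once the Chern classes are large. To a topological symplectic bundle $F$ of rank $2k$ we attach the polynomial
\[
f_F(z):=z^k+c_2(F)z^{k-1}+c_4(F)z^{k-2}+\cdots+c_{2k}(F).
\]
Let $\Omega$ be the set of real monic polynomials $f$ of degree $k$ such that $f-\delta$ has $k$ distinct positive roots for some constant $\delta\geq 0$. This is an open subset of $\R^k$.

\begin{theorem} \label{intro}
Let $n=2k+1\geq 3$ and let $\Gamma\subset\Omega$ be compact. There is a constant $\lambda_0$ with the following property. Let $F$ be a topological symplectic bundle of rank $n-1$ on $\PP^n$ such that
\[
\lambda^{-2k}f_F(\lambda^2z)\in\Gamma
\]
for some real $\lambda\geq\lambda_0$. Then $F$ underlies an algebraic symplectic bundle which is indecomposable as a vector bundle.
\end{theorem}

For $k=1$ we have $\Omega=\R$. Taking for $\Gamma$ a neighbourhood of the polynomial $z$ gives Theorem \ref{AR} for $c_1=0$. As in that case, the theorem concerns isomorphism classes of topological bundles, and not only their Chern classes.

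\begin{corollary} \label{cor}
Let $n=2k+1\geq 3$.
\begin{enumerate}[i)]
\item Among the topological symplectic bundles of rank $n-1$ on $\PP^n$ with $|c_{2j}|\leq T^{2j}$ for all $j$, the proportion of algebraizable ones is bounded away from $0$ as $T\to\infty$.
\item Let $a_1,\ldots,a_k$ be distinct positive integers. For all $m\gg0$, there is an indecomposable algebraic bundle which is topologically isomorphic to
\[
\bigoplus_{i=1}^k\O(ma_i)\oplus\O(-ma_i).
\]
\end{enumerate}
\end{corollary}

On $\PP^5$ we obtain a larger region. The congruence in the next statement is one of the Schwarzenberger conditions, so it is necessary.

\begin{theorem} \label{P5}
For every $\epsilon>0$ there is a constant $C$ with the following property. Let $c_2,c_4$ be integers such that $2c_4\equiv c_2(c_2+1) \bmod 12$ and
\[
c_4\geq \tfrac12\max(c_2,0)^2+\epsilon c_2^2+C.
\]
Then there is an indecomposable algebraic symplectic bundle of rank $4$ on $\PP^5$ with Chern classes $(0,c_2,0,c_4)$. If moreover $c_2>0$ and $c_4\leq c_2^2/\epsilon$, then it can be chosen $\mu$-stable.
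\end{theorem}

The proof starts from a known bundle whose Chern classes approximate those of $F$. We then modify it along a bounded number of hyperplanes. Each modification is a monad of null correlation type, and it changes the $K$-theory class by an explicit function of one integer. The difficulty is that each modification makes the bundle harder to generate by global sections, so these integers have to grow geometrically. We are led to the Hilbert--Kamke problem \cite{Kam} with variables confined to widely separated intervals. A short Fourier argument solves as much of this problem as we need.

We do not settle the algebraizability problem in rank $n-1$ completely. The method requires a symplectic form. For $n\geq5$ it also leaves open small Chern classes and a part of the cone of large ones, such as the range $c_4<0$ on $\PP^5$. \\

\noindent \textbf{Convention.} We work over $\C$ and fix $n=2k+1\geq3$. All bundles live on $\PP^n$, and characteristic classes are viewed as numbers. A symplectic bundle is a bundle with a nondegenerate alternating form with values in $\O$. We write $|\cdot|$ for the maximum norm on $\R^N$.

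\section{Topological symplectic bundles}

Let $\xi:=[\O(1)]$, so that $K(\PP^n)=\Z[\xi]/(\xi-1)^{n+1}$. For $y\in K(\PP^n)$ and $1\leq j\leq n$, set $p_j(y):=j!\,\mathrm{ch}_j(y)$. Thus $p_j(\xi^a)=a^j$, and in particular $p_1(y)\equiv p_2(y)\bmod 2$.

Let $KSp(\PP^n)$ be the Grothendieck group of topological symplectic bundles. We denote the subgroups of classes of rank zero in $K(\PP^n)$ and $KSp(\PP^n)$ by $\widetilde K$ and $\KSp$. The hyperbolic construction $V\mapsto V\oplus V^*$ defines a homomorphism
\[
\rH:K(\PP^n)\longrightarrow KSp(\PP^n),
\]
which satisfies $\rH(y^*)=\rH(y)$. We write $\rh(a):=\O(a)\oplus\O(-a)$ for the hyperbolic bundle of $\O(a)$.

For $x\in KSp(\PP^n)$ with underlying complex class $x_\C$, define
\[
s_j(x):=\tfrac12\,p_{2j}(x_\C),\qquad s(x):=(s_1(x),\ldots,s_k(x)).
\]
Then $s_j(\rH(y))=p_{2j}(y)$. If $F$ has rank $2k$, then $s_j(F)$ is the $j$-th power sum of the roots of $f_F$. We let $\lambda>0$ act on $\R^k$ by
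\[
\lambda\cdot(s_1,\ldots,s_k):=(\lambda^2s_1,\lambda^4s_2,\ldots,\lambda^{2k}s_k).
\]

\begin{proposition} \label{top}
\begin{enumerate}[i)]
\item The map $F\mapsto[F]-k[\rh(0)]$ is a bijection from the set of isomorphism classes of topological symplectic bundles of rank $2k$ onto $\KSp$.
\item The map $\rH:\widetilde K\to\KSp$ is surjective.
\item The map $s:\KSp\to\Z^k$ has finite kernel and cokernel.
\end{enumerate}
\end{proposition}

\begin{proof}
The fibre $Sp/Sp(k)$ of $BSp(k)\to BSp$ is $(4k+2)$-connected, and $\PP^n$ has real dimension $4k+2$. This gives i).

Bott periodicity identifies $\rH$ with the first map in the exact sequence
\[
\widetilde K^{-4}(\PP^n)\longrightarrow\widetilde{KO}{}^{-4}(\PP^n)\longrightarrow\widetilde{KO}{}^{-5}(\PP^n).
\]
The last group vanishes \cite{Fuj}. Indeed, the only terms of total degree $-5$ in the Atiyah--Hirzebruch spectral sequence are the groups $H^p(\PP^n,\Z/2)$ with $p\equiv4\bmod8$. The differential $Sq^2:H^{p-2}(\PP^n,\Z)\to H^p(\PP^n,\Z/2)$ is onto for these $p$. This gives ii).

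For odd $j$, the class $(\xi-\xi^{-1})^j$ has the form $w-w^*$, so it is killed by $\rH$. Taking $j=1,3,\ldots,n$ gives $k+1$ independent classes. Hence $\KSp$ is finitely generated of rank at most $k$. The vectors $s(\rH(\xi^a-1))$ for $a=1,\ldots,k$ are independent, and iii) follows.
\end{proof}

We need a quantitative form of ii).

\begin{lemma} \label{lift}
There is a constant $K_0$, depending only on $n$, with the following property. Let $M,\lambda\geq1$. Let $x\in\KSp$ be such that $s_1(x)$ is even and $|s_j(x)|\leq M\lambda^{2j-1}$ for all $j$. Then
\[
x=\rH\Big(\sum_{j=1}^{n-1}y_j(\xi-1)^{j+1}\Big)
\]
for some integers $y_j$ with $|y_j|\leq K_0M\lambda^j$.
\end{lemma}

\begin{proof}
Write $x=\rH(z)$ with $z\in\widetilde K$. For odd $j$, the class $(\xi-\xi^{-1})^j\in\ker\rH$ has $p_i=0$ for $i<j$ and $p_j=2^jj!$. We subtract multiples of these classes from $z$, in the order $j=1,3,\ldots,n$. Since $p_1(z)\equiv p_2(z)=s_1(x)$ is even, we can arrange that $p_1(z)=0$ and that $|p_j(z)|\leq2^jj!$ for odd $j\geq3$. For even indices we have $p_{2j}(z)=s_j(x)$.

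The coefficient of $\xi-1$ in $z$ is $p_1(z)=0$. The coefficient $y_j$ of $(\xi-1)^{j+1}$ is a fixed rational linear combination of $p_1(z),\ldots,p_{j+1}(z)$. The bound follows.
\end{proof}

\section{Modifications of symplectic bundles}

Let $E$ be an algebraic symplectic bundle of rank $n-1$. Let $a,c$ be integers such that $c>|a|$ and $E(c)$ is globally generated. Put $W:=E\oplus\rh(a)$. Then $W(c)$ is globally generated of rank $n+1$, so a general section
\[
v=(v_0,g,t)\in H^0(E(c))\oplus H^0(\O(c+a))\oplus H^0(\O(c-a))
\]
vanishes nowhere and has $t\neq0$. The line subbundle $\O(-c)\subset W$ defined by $v$ is isotropic, because the form is alternating. It is therefore contained in the kernel $v^\perp$ of the surjection $\langle v,\cdot\rangle:W\to\O(c)$.

\begin{definition}
We call the symplectic bundle $E':=v^\perp/\O(-c)$ of rank $n-1$ a \emph{modification of $E$ of type $(a,c)$}. A modification of type $(a,a+1)$ is called \emph{elementary of level $a$} if $E(a)$ is globally generated. \hfill $\oslash$
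\end{definition}

We say that a bundle $E$ has \emph{no inner cohomology} if $H^i(E(m))=0$ for all $m\in\Z$ and $2\leq i\leq n-2$.

\begin{proposition} \label{mod}
Let $E'$ be a modification of $E$ of type $(a,c)$.
\begin{enumerate}[i)]
\item We have $[E']=[E]+\rH(\xi^a-\xi^c)$ in $KSp(\PP^n)$.
\item The bundle $E'(3c)$ is globally generated.
\item There is an injective map of sheaves $E'\to E(c-a)$.
\item If $E$ has no inner cohomology, then neither has $E'$. If in addition the modification is elementary, then $E'$ is indecomposable.
\end{enumerate}
\end{proposition}

\begin{proof}
Topologically, $W$ is the orthogonal sum of $E'$ and $\rh(c)$. This gives i).

The Koszul complex of $W\to\O(c)$ gives a surjection $(\Lambda^2W)(-c)\to v^\perp$. Hence $E'(3c)$ is a quotient of $\Lambda^2(W(c))$, which gives ii).

For iii), consider the map $v^\perp\to E(c-a)$ sending $(x_0,x_+,x_-)$ to $tx_0-x_-v_0$. It kills $v$, so it factors through $E'$. Over the open set $t\neq0$, every local section of $E'$ has a unique representative with $x_-=0$. For such a representative $x_0$ is arbitrary, and $x_+$ is determined by orthogonality to $v$. So the map $E'\to E(c-a)$ is an isomorphism there, and hence injective.

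For iv), the defining sequences of $v^\perp$ and $E'$ give
\begin{align*}
H^i(E'(m))&\cong H^i(v^\perp(m)) && \text{for } 1\leq i\leq n-2,\\
H^i(v^\perp(m))&\cong H^i(E(m)) && \text{for } 2\leq i\leq n-2.
\end{align*}
This proves the first assertion. If the modification is elementary, then $W(c-1)$ is globally generated. Since $W$ is self-dual,
\[
H^0(W(-c))=\mathrm{Hom}(W(c-1),\O(-1))=0.
\]
Therefore $H^0(\O)$ injects into $H^1(v^\perp(-c))\cong H^1(E'(-c))$, and $E'$ is not a sum of line bundles.

By a theorem of N.~Mohan Kumar, C.~Peterson and A.~P.~Rao \cite[Thm.~1]{KPR}, for odd $n\geq5$ every bundle on $\PP^n$ of rank less than $n-1$ with no inner cohomology is a sum of line bundles. The same is trivially true for $n=3$. If $E'$ were decomposable, this would apply to both summands, which is a contradiction.
\end{proof}

A sequence of elementary modifications of levels $c_1,\ldots,c_L$ thus subtracts from $[E]$ the image under $\rH$ of
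\begin{equation} \label{sum}
(\xi-1)\sum_{l=1}^L\xi^{c_l}=L(\xi-1)+\sum_{j=1}^{n-1}\Bigg(\sum_{l=1}^L\binom{c_l}{j}\Bigg)(\xi-1)^{j+1}.
\end{equation}
Such a sequence exists whenever $c_1\geq0$, the bundle $E(c_1)$ is globally generated and $c_{l+1}\geq3c_l+3$ for all $l$.

\section{A lacunary Hilbert--Kamke problem}

In this section we fix $d\geq1$ and put $D:=d(d+1)/2$. For an integer $c$ and positive integers $l,X$, define
\[
\beta(c):=\Bigg(\binom c1,\ldots,\binom cd\Bigg)\in\Z^d,\qquad I_l:=\{c\in\Z \ : \ 8^lX<c\leq2\cdot8^lX\}.
\]

\begin{proposition} \label{waring}
There is an integer $L_0\geq1$ such that for each $L\geq L_0$ there exist $\eta,X_0>0$ with the following property. For every $X\geq X_0$ there is a vector $y^X\in\Z^d$ such that every $y\in\Z^d$ with
\[
|y_j-y^X_j|\leq\eta X^j\qquad(j=1,\ldots,d)
\]
can be written as $y=\beta(c_1)+\cdots+\beta(c_L)$ with $c_l\in I_l$.
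\end{proposition}

The centre $y^X$ is itself such a sum, so $y^X_j=O(X^j)$ for fixed $L$. We need no other information about it. For this reason an almost periodicity argument in the style of Bogolyubov's lemma can replace the usual analysis of the singular series.

Write $e(x):=e^{2\pi\sqrt{-1}x}$ and let $\|x\|$ be the distance from $x$ to $\Z$. For a positive integer $Y$ and $\theta\in(\R/\Z)^d$, set
\[
g_Y(\theta):=\frac1Y\sum_{Y<c\leq2Y}e(\theta\cdot\beta(c)).
\]
We use the following standard form of Weyl's inequality.

\begin{lemma} \label{weyl}
There is a positive integer $A$, depending only on $d$, with the following property. If $0<\delta\leq\frac12$ and $|g_Y(\theta)|\geq\delta$, then there is a positive integer $q\leq\delta^{-A}$ such that $\|q\theta_j\|\leq\delta^{-A}Y^{-j}$ for all $j$.
\end{lemma}

\begin{proof}
For sums over $1\leq c\leq Y$ this follows from \cite[Prop.~4.3]{GT}. We apply that case to the polynomial $\theta\cdot\beta(c+Y)=\sum_{i=0}^d\alpha_i\binom ci$ and obtain the bounds for $\|q\alpha_i\|$. Now $\theta_j=\sum_{i\geq j}\binom{-Y}{i-j}\alpha_i$, where the coefficients are integers of size $O(Y^{i-j})$. The lemma follows after increasing $A$.
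\end{proof}

By the lemma, the set where $|g_Y|\geq\delta$ has measure at most $2^d\delta^{-(d+1)A}Y^{-D}$. Put $r:=(d+1)A+1$. Summing over $\delta=2^{-i}$ gives
\begin{equation} \label{moment}
\int|g_Y(\theta)|^r\,d\theta\leq C_1Y^{-D},
\end{equation}
where $C_1$ depends only on $d$.

\begin{proof}[Proof of Proposition \ref{waring}]
\emph{Step 1: a box in a coset of a sublattice.} Choose $c_l\in I_l$ independently and uniformly for $l=1,\ldots,r+1$. Let $\nu(y)$ be the probability that $\sum_l\beta(c_l)=y$. With $G_l:=g_{8^lX}$, we have
\[
\nu(y)=\int G_1(\theta)\cdots G_{r+1}(\theta)\,e(-\theta\cdot y)\,d\theta.
\]
The support of $\nu$ has $O(X^D)$ elements. So there is a vector $w$ with $\nu(w)\geq\gamma X^{-D}$, where $\gamma>0$ depends only on $d$. For $h\in\Z^d$ we have
\begin{equation} \label{diff}
|\nu(w+h)-\nu(w)|\leq\int|G_1\cdots G_{r+1}|\cdot|e(\theta\cdot h)-1|\,d\theta.
\end{equation}

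Fix $0<\delta\leq\frac12$ with $2\delta C_1\leq\gamma/3$. By \eqref{moment} and H\"older's inequality for $G_2,\ldots,G_{r+1}$, the set where $|G_1|<\delta$ contributes at most $\gamma X^{-D}/3$ to \eqref{diff}.

The complementary set has measure at most $2^d\delta^{-(d+1)A}X^{-D}$. Put $Q:=\lceil\delta^{-A}\rceil!$. On this set Lemma \ref{weyl} gives $\|Q\theta_j\|\leq Q\delta^{-A}X^{-j}$. Suppose that
\begin{equation} \label{box}
h\in Q\Z^d,\qquad|h_j|\leq2\eta X^j\quad(j=1,\ldots,d).
\end{equation}
Then $\|\theta\cdot h\|\leq2d\eta\delta^{-A}$ there. For sufficiently small $\eta>0$, depending only on $d$, this set also contributes at most $\gamma X^{-D}/3$. We conclude that $\nu(w+h)>0$ for all $h$ satisfying \eqref{box}.

\emph{Step 2: the other cosets.} Put $L_0:=r+1+Qd$ and let $L\geq L_0$. For large $X$ and $r+1<l\leq L$, choose a multiple $b_l$ of $d!\,Q$ such that $b_l,\ldots,b_l+d\in I_l$. Since $d!\binom cj$ is a polynomial in $c$ with integer coefficients, we have $\beta(b_l+i)\equiv\beta(i)\bmod Q$. Define
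\[
y^X:=w+\sum_{l=r+2}^L\beta(b_l).
\]

Let $y$ be as in the proposition. The vectors $\beta(1),\ldots,\beta(d)$ form a basis of $\Z^d$, and $\beta(0)=0$. Hence we can choose $i_l\in\{0,\ldots,d\}$ with $\sum_{l=r+2}^L\beta(i_l)\equiv y-y^X\bmod Q$. Then
\[
h:=y-y^X-\sum_{l=r+2}^L\big(\beta(b_l+i_l)-\beta(b_l)\big)
\]
lies in $Q\Z^d$. The $j$-th coordinate of the last sum is $O(X^{j-1})$, so $h$ satisfies \eqref{box} when $X$ is large. By Step 1, $w+h=\sum_{l=1}^{r+1}\beta(c_l)$ with $c_l\in I_l$. Setting $c_l:=b_l+i_l$ for $l>r+1$ gives the required expression for $y$.
\end{proof}

\section{From real solutions to algebraic bundles}

\begin{definition} \label{family}
Let $\Delta\subset\R^N$ be an open subset which is stable under multiplication by positive reals. A \emph{polynomial family} over $\Delta$ is a collection of algebraic symplectic bundles $E_u$ of rank $n-1$, indexed by $u\in\Delta\cap\Z^N$, such that:
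\begin{enumerate}[i)]
\item $s(E_u)=\Phi(u)$, where $\Phi=(\Phi_1,\ldots,\Phi_k)$ and $\Phi_j$ is a homogeneous polynomial of degree $2j$ with integer coefficients,
\item there is a positive integer $\rho$ such that $E_u(\rho|u|)$ is globally generated for all $u$,
\item each $E_u$ has no inner cohomology.
\end{enumerate}
A real point $u_0\in\Delta$ is \emph{regular} if the differential of $\Phi$ at $u_0$ is surjective. \hfill $\oslash$
\end{definition}

The next theorem shows that, near the image of a regular point, the gaps left by a polynomial family can all be filled.

\begin{theorem} \label{main}
Let $u_0$ be a regular point of a polynomial family and let $B\subset\Delta$ be a closed ball of positive radius centred at $u_0$. Let $L_0$ be as in Proposition \ref{waring} for $d=n-1$. There exist a neighbourhood $U$ of $\Phi(u_0)$ and a constant $\lambda_0$ with the following property.

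Let $F$ be a topological symplectic bundle of rank $n-1$ with $s(F)\in\lambda\cdot U$ for some $\lambda\geq\lambda_0$. Then $F$ underlies an algebraic symplectic bundle $E$ which is obtained from some $E_u$ with $u\in\lambda B$ by $L_0$ or $L_0+1$ elementary modifications. In particular, $E$ is indecomposable.
\end{theorem}

\begin{proof}
We first fix the constants. Let $B'$ be the ball centred at $u_0$ with half the radius of $B$. Since $u_0$ is regular, $\Phi(B')$ contains a ball centred at $\Phi(u_0)$. Let $U$ be the concentric open ball of half that radius. By homogeneity there is a constant $M\geq1$ such that
\begin{equation} \label{round}
|\Phi_j(u)-\Phi_j(u')|\leq M\lambda^{2j-1}
\end{equation}
whenever $\lambda\geq1$, $u'\in\lambda B'$ and $|u-u'|\leq1$. Take $\eta$ and $X_0$ for which Proposition \ref{waring} holds with both $L=L_0$ and $L=L_0+1$. Finally, choose $\kappa\geq1$ such that
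\[
\eta\kappa\geq K_0M,\qquad\kappa\geq\rho\max_{u\in B}|u|.
\]
In what follows, ``for large $\lambda$'' refers to a bound depending only on these choices.

Let $F$ be given. Choose $L\in\{L_0,L_0+1\}$ with $L\equiv s_1(F)\bmod2$, and put $X:=\lceil\kappa\lambda\rceil$. Let $y^X$ be the centre given by Proposition \ref{waring}, and define
\[
z_0:=L(\xi-1)+\sum_{j=1}^{n-1}y^X_j(\xi-1)^{j+1}\in\widetilde K.
\]
Only the terms $(\xi-1)^i$ with $i\leq2j$ contribute to $p_{2j}(z_0)$. Therefore
\[
s_j(\rH(z_0))=O(\lambda^{2j-1}).
\]
This is one order smaller than the $j$-th side of $\lambda\cdot U$. So for large $\lambda$ there is a real point $u'\in\lambda B'$ with
\[
\Phi(u')=s(F)+s(\rH(z_0)).
\]
Choose $u\in2\Z^N$ with $|u-u'|\leq1$. For large $\lambda$ we have $u\in\lambda B$.

Consider the class
\[
x:=[E_u]-[F]-\rH(z_0)\in\KSp.
\]
By \eqref{round}, we have $|s_j(x)|\leq M\lambda^{2j-1}$. Moreover $s_1(x)$ is even, because $\Phi_1(u)$ is even and $p_2(z_0)\equiv p_1(z_0)=L\equiv s_1(F)\bmod2$. Lemma \ref{lift} gives $x=\rH(z_1)$, where
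\[
z_1=\sum_{j=1}^{n-1}y_j(\xi-1)^{j+1},\qquad|y_j|\leq K_0M\lambda^j\leq\eta X^j.
\]
By Proposition \ref{waring} and \eqref{sum}, there are integers $c_l\in I_l$ such that
\[
z_0+z_1=(\xi-1)\sum_{l=1}^L\xi^{c_l}.
\]

We have $c_1>X\geq\rho|u|$, so $E_u(c_1)$ is globally generated. We also have
\[
3c_l+3\leq6\cdot8^lX+3<c_{l+1}.
\]
Hence we can apply to $E_u$ successive elementary modifications of levels $c_1,\ldots,c_L$. The resulting bundle $E$ has class
\[
[E]=[E_u]-\rH(z_0+z_1)=[F].
\]
By Proposition \ref{top} i), it is isomorphic to $F$ as a topological symplectic bundle. It is indecomposable by Proposition \ref{mod} iv).
\end{proof}

\section{Examples and applications}

We now give three polynomial families. In Examples 2 and 3, conditions ii) and iii) of Definition \ref{family} follow from Proposition \ref{mod}, with $\rho=3$. \\

\noindent \textbf{Example 1.} Let $\Delta=\R^k$ and $E_u:=\rh(a_1)\oplus\cdots\oplus\rh(a_k)$ for $u=(a_1,\ldots,a_k)$. Then $\Phi_j=\sum_ia_i^{2j}$. By the Vandermonde determinant, a point with distinct positive coordinates is regular. \\

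\noindent \textbf{Example 2.} Let $\Delta$ consist of all $u=(a_0,\ldots,a_k,c)$ with $c>|a_i|$ for all $i$. Let $E_u$ be a modification of type $(a_0,c)$ of $\rh(a_1)\oplus\cdots\oplus\rh(a_k)$. These are the weighted null correlation bundles, and
\[
\Phi_j=a_0^{2j}+\cdots+a_k^{2j}-c^{2j}.
\]
Again a point is regular when the $a_i$ are distinct and positive. Put $R(z):=\prod_{i=0}^k(z-a_i^2)$. The first $k$ power sums of the roots of $R$ do not depend on its constant term. Hence $\Phi(u)$ is the vector of power sums of the roots of
\begin{equation} \label{ncpoly}
\frac{R(z)-R(c^2)}{z-c^2}.
\end{equation}

\noindent \textbf{Example 3.} Let $n=5$ and fix $q\geq1$. Let $N$ be a special symplectic instanton bundle of charge $q$ \cite{OS,AO}. It is the cohomology of a symplectic monad
\[
\O(-1)^{\oplus q}\longrightarrow\O^{\oplus(2q+4)}\longrightarrow\O(1)^{\oplus q},
\]
so $s(N)=(-q,-q)$. Fix $r_q\geq1$ such that $N(r_q)$ is globally generated. Let $\pi_m:\PP^5\to\PP^5$ be the map which raises the coordinates to the $m$-th power. Then $(\pi_m^*N)(r_qm)$ is globally generated, and the pulled-back monad shows that $\pi_m^*N$ has no inner cohomology.

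Let $\Delta$ consist of all $u=(m,a,c)$ with $m>0$ and $c>\max(|a|,r_qm)$. Let $E_u$ be a modification of $\pi_m^*N$ of type $(a,c)$. Then
\[
\Phi(u)=(a^2-c^2-qm^2,\ a^4-c^4-qm^4).
\]
Every point with $a>0$ is regular. \\

For the stability statement in Theorem \ref{P5}, we need to know that $\pi_m^*N$ is stable with a margin growing linearly in $m$.

\begin{lemma} \label{margin}
Every subsheaf of $\pi_m^*N$ of rank $1$, $2$ or $3$ has degree at most $-m$.
\end{lemma}

\begin{proof}
Special symplectic instanton bundles are $\mu$-stable by a theorem of V.~Ancona and G.~Ottaviani \cite{AO}. Hence $H^0(N)=0$ and $N$ is simple. The symplectic form gives $\Lambda^3N\cong N$ and $\Lambda^2N=\O\oplus N'$, and simplicity gives $H^0(N')=0$.

For $l<m$, the sheaf $\pi_{m*}\O(l)$ is a sum of line bundles of degree at most $0$. By the projection formula, $(\pi_m^*N)(l)$ and $(\pi_m^*N')(l)$ have no sections.

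A subsheaf of rank $i$ and degree $-l$ gives a nonzero section of $(\Lambda^i\pi_m^*N)(l)$ which is decomposable at the generic point. If $l<m$, this is impossible for $i=1,3$. For $i=2$ the section would lie in the summand $\O(l)$ spanned by the symplectic form, which is not decomposable.
\end{proof}

It remains to deduce the results of the introduction.

\begin{proof}[Proof of Theorem \ref{intro}]
Identify a monic polynomial of degree $k$ with the vector of the first $k$ power sums of its roots. Then $\lambda^{-2k}f_F(\lambda^2z)$ corresponds to $\lambda^{-1}\cdot s(F)$. By Theorem \ref{main} and the compactness of $\Gamma$, it suffices to show that each $f\in\Omega$ is the image of a regular point of a polynomial family.

Write $f=f_0+\delta$, where $f_0$ has $k$ distinct positive roots and $\delta\geq0$. If $\delta=0$, we use Example 1. If $\delta>0$, consider
\[
R(z):=(z-c^2)f_0(z)+\delta z
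\]
for a large real number $c$. As $c\to\infty$, the polynomial $-R/c^2$ converges to $f_0$. So $R$ has $k$ real roots converging to the roots of $f_0$. The remaining root is real, and it tends to $+\infty$ because the sum of all roots is $c^2+O(1)$. Moreover $R(z)>0$ for $z\geq c^2$.

Thus, for large $c$, the roots of $R$ are $a_0^2,\ldots,a_k^2$ for distinct real numbers $0<a_i<c$. This is a regular point of Example 2, and the polynomial \eqref{ncpoly} equals $f_0+\delta=f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For ii), apply Theorem \ref{intro} with $\Gamma=\{\prod_i(z-a_i^2)\}$ and $\lambda=m$.

For i), let $\Sigma\subset\R^k$ be the set of power sum vectors of the monic polynomials whose coefficients lie in $[-1,1]$. Choose a closed ball $\Gamma$ of positive radius in $\Sigma\cap\Omega$. By Proposition \ref{top}, the vectors $s(F)$ form a lattice in $\R^k$, and each lattice point comes from the same finite number of bundles. We are counting the bundles with $s(F)\in T\cdot\Sigma$. For large $T$, those with $s(F)\in T\cdot\Gamma$ are algebraizable by Theorem \ref{intro}. Their proportion tends to $\mathrm{vol}(\Gamma)/\mathrm{vol}(\Sigma)>0$.
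\end{proof}

\begin{proof}[Proof of Theorem \ref{P5}]
Put $s_1:=-c_2$ and $s_2:=c_2^2-2c_4$. The congruence says that $s_2\equiv s_1\bmod12$. Hence $(s_1,s_2)$ is an integral combination of $s(\rH(\xi-1))=(1,1)$ and $s(\rH(\xi^2-1))=(4,16)$. By Proposition \ref{top} i), there is a topological symplectic bundle $F$ of rank $4$ with the given Chern classes.

Put $\lambda:=c_4^{1/4}$. The inequality in the theorem confines $\lambda^{-1}\cdot s(F)$ to a compact subset, depending only on $\epsilon$, of the open set
\[
\{(\sigma_1,\sigma_2)\in\R^2 \ : \ \sigma_2<\max(\sigma_1,0)^2\}.
\]
We claim that each point of this open set is the image of a regular point of a polynomial family. Below, $\tau>0$ is a small real number. \\

\noindent \emph{Case (1):} $\sigma_1\geq0$. In Example 2 take $a_0=0$, and define positive numbers $a_1,a_2,c$ by
\[
a_1^2=\sigma_1+\tau,\qquad c^2-a_2^2=\tau,\qquad c^2+a_2^2=\frac{a_1^4-\sigma_2}{\tau}.
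\]
Since $\sigma_2<\sigma_1^2$, the numbers $a_2$ and $c$ tend to infinity as $\tau\to0$. For small $\tau$ we have $0<a_1<a_2<c$, so the Jacobian in $a_1,a_2$ is nonzero. This is a regular point with image $(\sigma_1,\sigma_2)$. \\

\noindent \emph{Case (2):} $\sigma_1<0$, so that $\sigma_2<0$. Choose $q$ with $\sigma_1^2/q<-\sigma_2$. In Example 3 define positive numbers $m,a,c$ by
\[
qm^2=-\sigma_1-\tau,\qquad c^2-a^2=\tau,\qquad c^2+a^2=\frac{-\sigma_2-qm^4}{\tau}.
\]
As $\tau\to0$, the number $m$ has a positive limit, while $a,c\to\infty$ and $c-a\to0$. For small $\tau$ we get a regular point with image $(\sigma_1,\sigma_2)$, and it satisfies $m>6(c-a)$. \\

The claim, Theorem \ref{main} and compactness prove the first assertion.

Under the additional hypotheses of the second assertion, $\lambda^{-1}\cdot s(F)$ stays in a compact set covered by Case (2). In Theorem \ref{main}, choose each ball $B$ so small that $m>6(c-a)$ on $B$. The resulting bundle $E$ is obtained from $\pi_m^*N$ by one modification of type $(a,c)$ and at most $L_0+1$ elementary modifications, where $(m,a,c)\in\lambda B$. By Proposition \ref{mod} iii), it embeds in $(\pi_m^*N)(c-a+L_0+1)$. By Lemma \ref{margin}, every subsheaf of $E$ of rank $1$, $2$ or $3$ has degree at most
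\[
-m+3(c-a+L_0+1)<-\frac m2+3(L_0+1).
\]
On $\lambda B$ the coordinate $m$ is at least a fixed positive multiple of $\lambda$. So this degree is negative for large $\lambda$, and $E$ is $\mu$-stable.
\end{proof}

\end{document}
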